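\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\let\epsilon\varepsilon
\newcommand{\ratmap}{\dashrightarrow}

\title[Maps into abelian varieties]{Uniform finiteness of maps into arbitrary abelian varieties under tangency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

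\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field $K$ of characteristic zero, let $\Delta$ be a Campana orbifold divisor on $A$, and let $V$ be a normal variety.
We show that at most $c^{1+\operatorname{rk} A(K)}$ maps $V \ratmap (A,\Delta)$ lie outside an explicit class of special maps, where $c$ depends only on $\dim A$, on the degree of the support of $\Delta$, and on $V$.
We assume neither simplicity nor normal crossings, and every special map gives rise to an infinite family.
For each $p$, we then find the smallest closed subset modulo which $(A,\Delta)$ is $p$-Mordellic and decide when it is a proper subset.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In this note we count the maps from a fixed variety into an abelian variety which are tangent to a given divisor wherever they meet it.
Bartsch \cite{Bar} showed that, over a finitely generated field of characteristic zero, only finitely many such maps are nonconstant, provided that the abelian variety is geometrically simple and the divisor is nonzero with simple normal crossings.
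We remove both hypotheses, identify the maps which have to be excluded, and bound the number of the remaining ones uniformly.

Throughout, $k$ is an algebraically closed field of characteristic zero, $K \subseteq k$ is a subfield, varieties are geometrically integral, and $A$ is an abelian variety of dimension $g \geq 1$.
A \emph{Campana orbifold divisor} on $A$ is a sum $\Delta = \sum_i (1-\frac{1}{m_i}) D_i$, where the $D_i$ are nonzero reduced effective divisors without common components and $m_i \in \{2,3,\dots,\infty\}$.
We always write $D = \sum_i D_i$ for its support.
Let $f \colon V \ratmap A$ be a rational map from a normal variety whose image is not contained in $D$.
We call a prime divisor of $V$ \emph{deficient} (for $f$) if, for some $i$, its coefficient in $f^*D_i$ is positive and smaller than $m_i$.
If there is no deficient prime divisor, then $f$ is a \emph{near-map} $V \ratmap (A,\Delta)$.
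When the $D_i$ are prime, this is the notion used in \cite{Bar}.

\begin{definition}\label{def:special}
Let $B \subseteq A_k$ be a nonzero abelian subvariety.
For $x \in A(k)$ with $x + B \nsubseteq D$, let $D_{x,B}$ be the pullback of $D$ along the map $B \to A$, $b \mapsto x+b$, and let $\Lambda_B(x) \leq D_{x,B}$ be the sum of the prime divisors of $B$ which are deficient for this map.
A closed subvariety $Y \subseteq A_k$ not contained in $D$ is \emph{$B$-special} if $\Lambda_B$ is constant on a dense open subset of $Y$.
It is \emph{special} if it is $B$-special for some $B \neq 0$.
A rational map to $A$ is \emph{$B$-special}, or \emph{special}, if the closure of its image is.
\end{definition}

Constant maps avoiding $D$ are special.
If $D$ is not ample, then every near-map is special, as one sees by taking for $B$ the identity component of the stabilizer of $D$.
To measure a positive-dimensional variety $V$, we embed a smooth dense open subset into a projective space and let $\gamma(V)$ be the genus plus the number of punctures of its generic linear section of dimension one.

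\begin{alphtheorem}\label{thm:main}
For all integers $g$, $d$ and $\gamma$ there is a constant $c = c(g,d,\gamma)$ with the following property.
Let $A$ be an abelian variety of dimension $g$ over a field $K$ of characteristic zero such that $A(K)$ has finite rank $\rho$.
Let $\Delta$ be a Campana orbifold divisor on $A$ with $D^g = d$, and let $V$ be a normal variety over $K$ with $\gamma(V) \leq \gamma$.
Then at most $c^{1+\rho}$ near-maps $V \ratmap (A,\Delta)$ defined over $K$ are not special.
\end{alphtheorem}

The hypothesis on $A(K)$ holds whenever $K$ is finitely generated over $\mathbb{Q}$.
The first case of the following corollary is therefore a uniform version of the main theorem of \cite{Bar}, with no condition on the singularities of $D$.
The second case gives the same conclusion on every abelian variety.

\begin{alphcorollary}\label{cor:nonconstant}
In the situation of Theorem \ref{thm:main}, assume one of the following.
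\begin{enumerate}
\item $A_k$ is simple and $\Delta \neq 0$.
\item $D$ lies in a suitable dense open subset of $|L^{q}|$, where $L$ is very ample and $q \geq 4g^2$.
\end{enumerate}
Then there are at most $c^{1+\rho}$ nonconstant near-maps $V \ratmap (A,\Delta)$ defined over $K$.
\end{alphcorollary}

As in \cite{Bar}, the proof of Theorem \ref{thm:main} reduces to the case of curves and separates a geometric step from an arithmetic one.
The geometric step is a bound, depending only on $g$, $d$ and $\gamma$, for the degree of a map which is not special.
The arithmetic step is supplied by the uniform version, due to Gao--Ge--K\"uhne, of Faltings's theorem \cite{Fal}.

\begin{theorem}\label{thm:GGK}
For all $g$ and $e$ there is a constant $c_0$ with the following property.
Let $X$ be a closed subvariety of degree at most $e$ in a polarized abelian variety $A$ of dimension $g$ over $k$, and let $\Gamma \subseteq A(k)$ be a subgroup of finite rank $\rho$.
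Then $X(k) \cap \Gamma$ is covered by at most $c_0^{1+\rho}$ translates of abelian subvarieties (possibly points) contained in $X$.
\end{theorem}
\begin{proof}
This is \cite[Theorem~1.1]{GGK}.
\end{proof}

We next describe where the special maps lie.
Let $(A,\Delta)$ be defined over $k$ and let $p \geq 1$.
In analogy with \cite{EJR}, we say that $(A,\Delta)$ is \emph{$p$-Mordellic modulo} a closed subset $Z \subseteq A$ if the following holds: for every model of $A$ and the $D_i$ over a finitely generated subfield $K \subseteq k$ and every normal variety $V$ over $K$, only finitely many near-maps $V \ratmap (A,\Delta)$ over $K$ have an image which is of dimension at least $p$ and not contained in $Z$.

For a nonzero abelian subvariety $B$, let $U_B \subseteq A$ be the set of points $x$ for which $D_{x,B}$ is defined and reduced.
It is open, dense and $B$-invariant.
On it, $\Lambda_B$ agrees with the morphism
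\[ \mu_B \colon U_B \to \Hilb(B), \qquad x \mapsto D_{x,B}. \]
We let $\nu(D)$ be the maximum, over all $B \neq 0$, of the dimension of a general fiber of $\mu_B$.

\begin{alphtheorem}\label{thm:mordellic}
Let $\Delta$ be a Campana orbifold divisor on an abelian variety $A$ over $k$.
For $p \geq 1$, let $Z_p$ be the closure of the union of the special subvarieties of dimension at least $p$.
\begin{enumerate}
\item The pair $(A,\Delta)$ is $p$-Mordellic modulo $Z$ if and only if $Z \supseteq Z_p$.
\item We have $Z_p \neq A$ if and only if $p > \nu(D)$.
\item If $D \neq 0$ contains no translate of a nonzero abelian subvariety, then $\nu(D) = 0$.
\item If $D$ is ample and irreducible and $g \geq 2$, then $\nu(D) \leq g-2$.
\end{enumerate}
\end{alphtheorem}

If the exceptional set is allowed to depend on $V$ and $K$, then products are the only obstruction.
We say that $D$ is \emph{split} if there are nonzero abelian subvarieties $B, B' \subseteq A$ such that $B \times B' \to A$ is an isogeny and each component of $D$ is invariant under $B$ or under $B'$.
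An irreducible ample divisor is never split.

\begin{alphtheorem}\label{thm:split}
Let $\Delta$ be a Campana orbifold divisor with ample support $D$ on an abelian variety $A$ over $k$.
The following are equivalent.
\begin{enumerate}
\item The divisor $D$ is not split.
\item For every model over a finitely generated subfield $K \subseteq k$ and every normal variety $V$ over $K$, some proper closed subset of $A$ contains the images of all but finitely many nonconstant near-maps $V \ratmap (A,\Delta)$ defined over $K$.
\end{enumerate}
\end{alphtheorem}

The next two remarks discuss the sharpness of these statements.

\begin{remark}
No special map can be dropped from the exceptions in Theorem \ref{thm:main}.
If $f \colon V \ratmap A$ is $B$-special, then, after shrinking $V$, a general $B$-translate of $f$ is a near-map to $(A,\Delta)$ (Lemma \ref{lem:special}), and infinitely many of these translates are defined over a suitable finitely generated field.
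Some hypothesis on $A(K)$ is needed as well, by \cite[Remark~1.3]{Bar}.
We do not obtain an explicit value for $c$, and we do not know whether the dependence on $\rho$ can be removed over number fields.
\end{remark}

\begin{remark}\label{rem:example}
The bound in Theorem \ref{thm:mordellic}(4) is attained by smooth divisors.
Let $E$ be an elliptic curve and let $t_0, t_1$ be a basis of $H^0(E, \mathcal{O}(2[0]))$.
Let $s_0,s_1$ be general sections of a very ample line bundle on an abelian variety $A'$ of dimension $g - 1 \geq 2$.
Then $D = \{ s_0t_0 + s_1t_1 = 0 \} \subseteq E \times A'$ is a general member of an ample linear system without base points, so it is smooth and irreducible.
The divisor $\mu_E(e,a)$ depends only on $e$ and on $(s_0(a) : s_1(a)) \in \mathbb{P}^1$, so $\nu(D) \geq g-2$.
Hence the smooth orbifold $(E \times A', \frac12 D)$ of general type is not $(g-2)$-Mordellic modulo any proper closed subset.
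In particular, the closed subset in Theorem \ref{thm:split}(2) cannot be chosen independently of $V$ and $K$.
\end{remark}

\subsection{Relation to other work}

The theorem of \cite{Bar} is presented there as evidence for the direct orbifold analogue of \cite[Conjecture~1.4]{EJR}, which predicts $p$-Mordellicity modulo a proper closed subset for varieties of general type.
Theorem \ref{thm:mordellic} decides this analogue for every $p$ and every orbifold divisor on an abelian variety.
For dominant maps to smooth orbifolds of general type, finiteness is due to Bartsch--Javanpeykar \cite{BJ}.
Split divisors appear as counterexamples to finiteness in \cite[Remark~1.2]{Bar}.

The idea of applying Faltings's theorem to a space of maps comes from Javanpeykar \cite{Jav}, who treated ramified covers $X \to A$ of simple abelian varieties.
In \cite{Bar}, the Galois case is recovered when the branch locus has a smooth component.
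Since our $D_i$ may be singular and reducible, that restriction disappears: if $X \to A$ is Galois with reduced branch divisor $D$, then by Abhyankar's lemma every map $V \ratmap X$ whose image does not lie over $D$ induces a near-map to $(A,\frac12 D)$.

The degree bound in \cite{Bar} rests, through \cite{JR}, on Yamanoi's inequality \cite{Yam04,Yam15}, which says that a curve outside an exceptional set meets a reduced divisor transversally at most of its intersection points.
Gao \cite{Gao} recently extended this inequality to nonconstant abelian varieties over function fields, and a uniform estimate for the contact of curves with a point appears in \cite[Corollary~5.3]{Sing}.
We need to control the curves inside the exceptional set too, with constants independent of $(A,D)$.
We therefore prove a suitable variant from scratch in Lemma \ref{lem:estimates}.
Its ingredients are not new: the differential equation satisfied by maps from a curve is used by Buium \cite{Bui} and Noguchi--Winkelmann \cite{NW}, and the auxiliary section is the one from \cite{Yam04,NWY}.
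Proposition \ref{prop:finite} is modeled on Bogomolov's theorem \cite{Bog} that the maximal cosets in a subvariety have finitely many directions.

\section{Proof of the main results}

We use the following standard facts freely.
An effective divisor on an abelian variety is ample if and only if its stabilizer is finite, and the identity component of the stabilizer depends only on the numerical class of the divisor \cite[Sections~6 and~8]{Mum}.
An abelian variety has only finitely many abelian subvarieties of bounded degree, and it acquires no new ones under extensions of algebraically closed fields; we refer to the latter as \emph{rigidity}.
A rational map from a smooth variety to an abelian variety is a morphism.
Finally, an abelian variety over $k$ has a dense set of points over some finitely generated subfield (apply \cite[Theorem~10.1]{FJ} to its simple factors).

We begin by reformulating Definition \ref{def:special}.

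\begin{lemma}\label{lem:special}
Let $V$ be a smooth variety over $k$, let $f \colon V \to A$ be a morphism with $f(V) \nsubseteq D$, and let $B \subseteq A$ be a nonzero abelian subvariety.
Define $F \colon V \times B \to A$ by $F(v,b) = f(v)+b$.
The following are equivalent.
\begin{enumerate}
\item The map $f$ is $B$-special.
\item No prime divisor which is deficient for $F$ dominates both $V$ and $B$.
\item There is a dense open $V^\circ \subseteq V$ such that $f+b$ is a near-map $V^\circ \ratmap (A,\Delta)$ for all $b$ in a dense open subset of $B$.
\item The same holds for all $b$ in some Zariski dense subset of $B(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v \in V$ be general.
By generic smoothness, the components of $F^*D$ which dominate $V$ restrict to nonzero reduced divisors without common components on $\{v\} \times B$, and the other components do not meet $\{v\} \times B$.
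Thus $\Lambda_B(f(v))$ is the fiber over $v$ of the sum of the deficient divisors dominating $V$.
A prime divisor fails to dominate $B$ exactly when it has the form $V \times E$, so (1) and (2) are equivalent.

Now fix $V^\circ$ and exchange the roles of the two factors.
For general $b$, we find that $f+b$ is a near-map on $V^\circ$ if and only if no deficient divisor meeting $V^\circ \times B$ dominates $B$.
Hence (4) implies (2).
If (2) holds, we obtain (3) by removing from $V$ the images of the deficient divisors which do not dominate $V$.
Clearly (3) implies (4).
\end{proof}

To obtain uniform constants, we argue by contradiction and pass to ultraproducts, as in \cite{vdDS}.
Fix a non-principal ultrafilter on $\mathbb{N}$; the phrase ``almost all $n$'' refers to it.
Let $(k_n)$ be a sequence of algebraically closed fields of characteristic zero.
Its ultraproduct $k^*$ is again such a field.

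Any finite collection of schemes of finite type, morphisms, coherent sheaves and sections over $k^*$ is defined over a finitely generated $\mathbb{Q}$-algebra $R_0 \subseteq k^*$.
This inclusion is induced by homomorphisms $R_0 \to k_n$, and the resulting points of $\Spec R_0$ lie in any given dense open subset for almost all $n$.
An object $X$ over $k^*$ thus gives objects $X_n$ over $k_n$ for almost all $n$, and we call $X$ their \emph{limit}.
Constructible properties and invariants, such as integrality, smoothness, dimensions, degrees and the coefficients of a divisor, agree for $X$ and almost all $X_n$.
The $k^*$-points of $X$ are the sequences of points of the $X_n$, and the same holds for global sections of a line bundle if $X$ is projective.
Conversely, every sequence of members of a bounded family has a limit.
This applies to curves of bounded genus, to polarized abelian varieties of bounded dimension and degree, and to their subvarieties of bounded degree.

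Let $C$ be a smooth projective curve and $A$ an abelian variety over $k^*$.
Let $h_n \colon C_n \to A_n$ be an arbitrary sequence of morphisms, which need not have a limit.
Let $\Gamma \subseteq (C \times A)(k^*)$ be the set of points given by sequences of the form $(c_n, h_n(c_n))$.
We call the Zariski closure $X$ of $\Gamma$ the \emph{hull} of $(h_n)$.
A closed subset $Y \subseteq C \times A$ contains $X$ if and only if $Y_n$ contains the graph of $h_n$ for almost all $n$.
In particular, $X$ is irreducible.

Although $(h_n)$ may have no limit, its derivatives do.
Let $U \subseteq C$ be a dense open subset with a nowhere vanishing vector field $\partial$.
The differential of $h_n$ is an element of $H^0(C_n,\Omega^1) \otimes \Lie A_n$, so these differentials have a limit.
Hence the vector fields $\xi_n = (\partial_n, dh_n(\partial_n))$ on $U_n \times A_n$ have a limit $\xi$ on $U \times A$.
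The field $\xi_n$ is tangent to the graph of $h_n$.

\begin{lemma}\label{lem:hull}
The field $\xi$ is tangent to $X$, and there is an abelian subvariety $G \subseteq A$ such that
\[ X_n = \{ (c,x) \in C_n \times A_n : x - h_n(c) \in G_n \} \]
for almost all $n$.
\end{lemma}
\begin{proof}
The field $\xi$ is tangent to $X$ at every point of $\Gamma$ lying over $U$, and these points are dense in $X$.
This proves the first claim.
The automorphism $(c,x) \mapsto (c, x-h_n(c))$ of $C_n \times A_n$ transforms $\xi_n$ into $(\partial_n,0)$.
As the characteristic is zero, it therefore maps $X_n$ onto a product $C_n \times G_n$, where $G_n \subseteq A_n$ is a closed subvariety containing $0$.
The fiber of $X_n$ over $c$ is $h_n(c) + G_n$.
Thus the $G_n$ have a limit, namely $G = X_{c_0} - x_0$ for any $(c_0,x_0) \in \Gamma$.
The closed subset $\{ (c,x) \in X : x + G \subseteq X_c \}$ contains $\Gamma$, so it equals $X$.
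This means that $y + G_n = G_n$ for all $y \in G_n$, so $G_n$ is an abelian subvariety.
\end{proof}

In particular, $\pi \colon X \to C$ is smooth, and $G$ acts simply transitively on its fibers.
Let $s_n \colon C_n \to X_n$ be the section $c \mapsto (c,h_n(c))$.
Its image is not contained in $Y_n$ for any proper closed subset $Y \subsetneq X$ and almost all $n$.
Fix an ample line bundle $L$ on $A$ and put $\delta_n = \deg h_n^*L_n$.
If $G = 0$, then $X_n$ is the graph of $h_n$, so $\delta_n$ is bounded on almost all $n$.
We write $o(\delta_n)$ for a quantity which, for every $\epsilon > 0$, is at most $\epsilon \delta_n$ for almost all $n$.

\begin{lemma}\label{lem:estimates}
Assume that $\delta_n \to \infty$, so that $G \neq 0$.
\begin{enumerate}
\item If a divisor $E$ on $X$ is ample on the generic fiber of $\pi$, then there is an $\epsilon > 0$ such that $\deg s_n^*E_n \geq \epsilon\delta_n$ for almost all $n$.
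\item If $W \subseteq X$ is closed of codimension at least two, then $\# s_n^{-1}(W_n) = o(\delta_n)$.
\item If $R$ is a reduced effective divisor on $X$, then the multiple points of $s_n^*R_n$, counted with multiplicity, number $o(\delta_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta$ be the generic point of $C$.

(1) For large $r$, the line bundle $\mathcal{O}(rE) \otimes L^{-1}$ has a nonzero section on $X_\eta$.
After twisting by $\pi^*M$ for some line bundle $M$ on $C$, this section extends to $X$.
It does not vanish identically along $s_n$, so $r \deg s_n^*E_n - \delta_n + \deg M \geq 0$.

(2) We may assume that $W$ is integral.
We may also assume that it dominates $C$, as otherwise $s_n^{-1}(W_n)$ has at most one point.
Let $b = \dim G$, so that $\dim X_\eta = b$ and $\dim W_\eta \leq b-2$.
For $t \geq 0$, let $\mathcal{J}_t \subseteq \mathcal{O}_{X_\eta}$ be the sheaf of functions $u$ such that $\xi^j u$ vanishes on $W_\eta$ for all $j < t$.
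By the Leibniz rule, $\mathcal{J}_t$ is an ideal, and $u \mapsto \xi^t u|_{W_\eta}$ is an $\mathcal{O}_{X_\eta}$-linear map $\mathcal{J}_t \to \mathcal{O}_{W_\eta}$ with kernel $\mathcal{J}_{t+1}$.
Taking dimensions over $k^*(C)$, we get
\[ h^0(X_\eta, L^q \otimes \mathcal{J}_t) \geq h^0(X_\eta, L^q) - t \, h^0(W_\eta, L^q). \]
The first term on the right grows like $q^b$, while $h^0(W_\eta,L^q) = O(q^{b-2})$.
Given $\epsilon > 0$, we can thus choose $q$ and $t \geq q/\epsilon$ such that $L^q \otimes \mathcal{J}_t$ has a nonzero section.
Extend it to a section $\sigma$ of $L^q \otimes \pi^*M$ on $X$, for some line bundle $M$ on $C$.

We have $s_n^*(\xi_n u) = \partial_n(s_n^*u)$ for every local function $u$.
Hence $s_n^*\sigma_n$ vanishes to order at least $t$ at all but a bounded number of points of $s_n^{-1}(W_n)$.
As $s_n^*\sigma_n \neq 0$, it follows that
\[ \# s_n^{-1}(W_n) \leq \frac{q \delta_n + \deg M}{t} + O(1) \leq \epsilon \delta_n + O(1). \]

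(3) The curve $C$ is covered by finitely many open subsets $U$ as above, so it suffices to count the points in one of them.
Let $\mathcal{I}_t$ be the ideal sheaf on $\pi^{-1}(U)$ generated by $u, \xi u, \dots, \xi^{t-1}u$, where $u$ is a local equation of $R$.
By noetherianity, $\mathcal{I}_t = \mathcal{I}_{t+1}$ for some $t$, and then $\mathcal{I}_t$ is stable under $\xi$.
If $s_n(c)$ were in the zero locus of $\mathcal{I}_{t,n}$, then all derivatives of $s_n^*u_n$ would vanish at $c$, and $s_n$ would factor through $R_n$.
So $s_n$ avoids this locus, and all multiplicities of $s_n^*R_n$ on $U_n$ are smaller than $t$.

The multiple points of $s_n^*R_n$ map to the zero locus of $\mathcal{I}_{2,n}$.
Suppose that a prime divisor $P$ lies in the zero locus of $\mathcal{I}_2$.
Since $R$ is reduced, $u$ is a uniformizer at the generic point of $P$, and there $\xi u \in (u)$.
Hence all $\xi^j u$ vanish on $P$, and $s_n$ avoids $P_n$ over $U_n$.
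Thus the multiple points map to a closed subset of codimension at least two, and we conclude by (2).
\end{proof}

We can now bound the degree of the maps which are not special.

\begin{proposition}\label{prop:degree}
For all $g$, $d$ and $\gamma$ there is an integer $N$ with the following property.
Let $\Delta$ be a Campana orbifold divisor on a $g$-dimensional abelian variety $A$ over $k$, with $D$ ample and $D^g = d$.
Let $C$ be a smooth projective curve of genus $g_C$ and let $S \subseteq C$ be a finite set with $g_C + \#S \leq \gamma$.
Let $f \colon C \to A$ be a morphism with $\deg f^*D > N$ which is a near-map to $(A,\Delta)$ on $C \setminus S$.
Then there is a nonzero abelian subvariety $B$, of degree at most $N$ with respect to $D$, such that $\Lambda_B(f(c)) = 0$ for general $c \in C$.
In particular, $f$ is special.
\end{proposition}
\begin{proof}
Suppose not, and choose a counterexample $f_n \colon C_n \to A_n$ over a field $k_n$ for each $N = n$.
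The number of the divisors $D_i$ and their degrees are at most $d$.
So the curves, the sets $S_n$, the abelian varieties and the divisors have limits $C$, $S$, $A$ and $D_i$.
Let $X$ be the hull of $(f_n)$, with group $G$, and take $L = \mathcal{O}(D)$, so that $\delta_n > n$.
Since $f_n(C_n) \nsubseteq D_n$, we can pull $D$ back to $X$.
Let $R$ be the reduced support of this pullback.
Let $E \leq R$ be the sum of the prime divisors $P$ which dominate $C$ and for which $P_n$ is deficient for $X_n \to A_n$ for almost all $n$.

Suppose that $s_n(c)$ lies on a component $P_n$ of $E_n$ and that $c$ is a simple point of $s_n^*R_n$.
Then no other component of $R_n$ passes through $s_n(c)$, and $s_n$ is transversal to $P_n$.
So, for each $i$, the coefficient of $c$ in $f_n^*D_{i,n}$ equals the coefficient of $P_n$ in the pullback of $D_{i,n}$.
Hence $c$ is deficient for $f_n$, which forces $c \in S_n$.
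By Lemma \ref{lem:estimates}(3), we obtain
\[ \deg s_n^*E_n \leq \#S + o(\delta_n). \]
By Lemma \ref{lem:estimates}(1), the divisor $E$ is not ample on the generic fiber of $X \to C$.
By rigidity, $E$ is then invariant under a nonzero abelian subvariety $B \subseteq G$.

Let $c \in C_n$ be general, and consider the coset $\{c\} \times (f_n(c) + B_n) \subseteq X_n$.
It does not meet $E_n$, because $E_n$ is $B_n$-invariant and does not contain $s_n(c)$.
Nor does it meet the components of $R_n$ which lie in fibers over $C_n$.
It thus meets only components which are not deficient, and so $\Lambda_{B_n}(f_n(c)) = 0$.
The degree of $B_n$ is the same for almost all $n$, which contradicts the choice of $f_n$.
\end{proof}

The same estimates show that finitely many abelian subvarieties account for all special maps.
Here there is no restriction on the source.

\begin{proposition}\label{prop:finite}
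Let $A$ be an abelian variety over $k$ with an ample line bundle $L$, and let $e$ be an integer.
There is a finite set $\mathcal{B}$ of nonzero abelian subvarieties of $A$ such that, for every Campana orbifold divisor with $D \cdot L^{g-1} \leq e$, every special subvariety is $B$-special for some $B \in \mathcal{B}$.
\end{proposition}
\begin{proof}
Suppose not.
As $A$ has only countably many abelian subvarieties, we find orbifold divisors $\Delta_n$ as in the statement, smooth varieties $V_n$, and morphisms $f_n \colon V_n \to A$ with the following properties: $f_n$ is $B_n$-special with respect to $\Delta_n$ for some $B_n \neq 0$, but for each fixed $B \neq 0$ only finitely many $f_n$ are $B$-special.
We take $k_n = k$ for all $n$.

Choose a smooth projective curve $C$ and a morphism $\iota \colon C \to A$ whose image contains $0$ and generates $A$.
Choose surjective homomorphisms $\varphi_n \colon A \to B_n$, and put $h_n = [n] \circ \varphi_n \circ \iota$.
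Then $\delta_n \geq n^2$.
Let $X$ be the hull of $(h_n)$.
By rigidity, its group comes from an abelian subvariety $G \subseteq A$ over $k$.
The graph of the composite of $h_n$ with $A \to A/G$ is the image of $X_n$, so this composite has bounded degree.
Its degree is also divisible by $n^2$, so it is constant for almost all $n$.
Hence $B_n \subseteq G$ for almost all $n$, and $X = C \times G$ over $k^*$.

Let $F_n \colon V_n \times G \to A$ be the map $(v,x) \mapsto f_n(v)+x$.
Let $\mathcal{R}_n$ be the reduced support of $F_n^*D_n$, and let $\mathcal{M}_n \leq \mathcal{R}_n$ be the sum of the deficient prime divisors which dominate both $V_n$ and $G$.
Choose a general point $v_n \in V_n$ and a general tangent vector $w_n$ at $v_n$.
The fibers $R_n, M_n \subseteq G$ of $\mathcal{R}_n, \mathcal{M}_n$ over $v_n$ are reduced divisors of bounded degree, so they have limits $R$ and $M$.
Put
\[ W_n = \{ x \in M_n : (w_n,0) \text{ is tangent to } \mathcal{M}_n \text{ at } (v_n,x) \}. \]
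Differentiating local equations of $\mathcal{M}_n$ along $(w_n,0)$ exhibits $W_n$ as the zero locus of a section of $\mathcal{O}_G(M_n)|_{M_n}$.
So the $W_n$ have a limit $W$.
Each component of $\mathcal{M}_n$ is generically smooth over $G$, so at a general point $(v,x)$ its tangent hyperplane does not contain $T_vV_n \times 0$.
As $v_n$ and $w_n$ are general, $W_n$ contains no component of $M_n$.
Thus $W$ has codimension at least two in $G$.

Suppose that $x = h_n(c)$ lies on $M_n$ and that $c$ is a simple point of $h_n^*R_n$.
We claim that $x \in W_n$.
Only one component of $\mathcal{R}_n$ passes through $(v_n,x)$, and it belongs to $\mathcal{M}_n$.
Since $h_n$ maps into $B_n$, the restriction of this component to $V_n \times B_n$ is smooth over $V_n$ at $(v_n,x)$.
Near that point, the restriction is therefore a single prime divisor $Q$ with coefficient one, and $Q$ dominates $V_n$ and is deficient for $F_n|_{V_n \times B_n}$.
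By Lemma \ref{lem:special}, $Q$ does not dominate $B_n$.
So $V_n \times \{x\} \subseteq Q \subseteq \mathcal{M}_n$, which proves the claim.

Lemma \ref{lem:estimates}(2) and (3), applied to $C \times W$ and $C \times R$, now give $\deg h_n^*M_n = o(\delta_n)$.
By Lemma \ref{lem:estimates}(1), the divisor $M$ is not ample.
So it is invariant under a nonzero abelian subvariety $B \subseteq G$, which is defined over $k$ by rigidity.
The general fibers of $\mathcal{M}_n \to V_n$ are numerically equivalent to $M_n$, so $\mathcal{M}_n$ is $B$-invariant for almost all $n$.

Finally, let $Q$ be a prime divisor of $V_n \times B$ which dominates both factors.
It is not contained in $\mathcal{M}_n$, since otherwise $B$-invariance would give $V_n \times B \subseteq \mathcal{M}_n$ and hence $f_n(V_n) \subseteq D_n$.
It is not contained in a component of $\mathcal{R}_n$ which fails to dominate $V_n$.
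It is not contained in a component of the form $V_n \times E$ either, because $B \nsubseteq E$.
Thus $Q$ lies only on components which are not deficient, and so $Q$ is not deficient.
By Lemma \ref{lem:special}, the map $f_n$ is $B$-special for almost all $n$, a contradiction.
\end{proof}

Our last lemma explains where split divisors come from.

\begin{lemma}\label{lem:split}
Assume that $D$ is ample and that there is a $B$-special subvariety $Y \subseteq A$ with $\dim Y > 0$ and $Y + B = A$.
Then $D$ is split.
\end{lemma}
\begin{proof}
As $U_B$ is $B$-invariant, $Y$ meets $U_B$.
So a dense open subset of $Y$ lies in a fiber $T = \mu_B^{-1}(E)$, where $E$ is an ample divisor on $B$.
Let $\Sigma \subseteq B$ be the finite stabilizer of $E$.
We have $D_{x+b,B} = D_{x,B} - b$ for $b \in B$, so $T$ meets each coset of $B$ in a single $\Sigma$-orbit or not at all.
In particular, $B \neq A$, because $\dim T > 0$.

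The map $T/\Sigma \to A/B$ is injective and dominant.
It thus yields a rational section of $A/\Sigma \to A/B$, which is necessarily a translate of a homomorphism.
Hence $T$ contains a dense open subset of a coset $x + B'$, where $B'$ is an abelian subvariety such that $B \times B' \to A$ is an isogeny.
Over a dense open subset of $A/B$, the divisor $D$ then coincides with $x + B' + E$.
So the components of $D$ which dominate $A/B$ are $B'$-invariant.
The other components are $B$-invariant.
\end{proof}

We now turn to the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $D$ is ample, as otherwise every near-map is special.
We replace $V$ by the smooth open subset, embedded in a projective space, which was used to define $\gamma(V)$.

We first pass to a curve.
Suppose that $\dim V \geq 2$.
Let $T$ be the space of $(\dim V - 1)$-tuples of hyperplanes, let $I \subseteq V \times T$ be the incidence variety, and let $V'$ be the generic fiber of $I \to T$.
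By Bertini's theorem, $V'$ is a smooth geometrically integral curve over $K' = K(T)$.
As $K'/K$ is purely transcendental, $A(K') = A(K)$.
The projection $I \to V$ is smooth and surjective with irreducible fibers.
Therefore, distinct near-maps $V \ratmap (A,\Delta)$ restrict to distinct near-maps on $V'$.

Suppose that $f$ is not $B$-special.
By Lemma \ref{lem:special}, some deficient prime divisor $P \subseteq V_k \times B$ dominates both factors.
For general $b \in B$, the fiber $P_b$ is a nonzero divisor on $V_k$, so it meets a general linear section of dimension one.
The preimage of $P$ in $I_k \times B$ thus dominates $T_k \times B$, and it also dominates $I_k$.
Over an algebraic closure of $k(T)$, it yields a deficient prime divisor on $V' \times B$ which dominates both factors.
So $f|_{V'}$ is not $B$-special.
By rigidity, maps which are not special restrict to maps which are not special.

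We may thus assume that $V_k = C \setminus S$, with $C$ a smooth projective curve and $g_C + \#S \leq \gamma$.
By Proposition \ref{prop:degree}, a near-map $f$ which is not special satisfies $\deg f^*D \leq N$.
The morphisms $C \to A_k$ modulo translations form the lattice $\Hom(\Jac C, A_k)$, whose rank is at most $4g\gamma$.
On it, $f \mapsto \deg f^*D$ is a positive definite quadratic form with integer values.
By packing balls of radius $\frac12$, we see that the maps of degree at most $N$ fall into at most $(2\sqrt{N}+1)^{4g\gamma}$ classes.
Two maps over $K$ in the same class differ by an element of $A(K)$.

Fix a map $f$ over $K$ of degree at most $N$, and let $H \subseteq A(k)$ be the set of points $a$ for which $f+a$ is a near-map on $C \setminus S$.
The data $(A, (D_i), C, S, f)$ range over a bounded family.
The set $H$ depends only on these data and on the integers $\min(m_i, N+1)$, and it varies constructibly with them.
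So there is a constant $c_1 = c_1(g,d,\gamma)$ such that $H$ is a union of at most $c_1$ irreducible locally closed subsets $H_j$ whose closures have degree at most $c_1$.

Suppose that $a \in H_j$ and that $a + B \subseteq \overline{H_j}$ for an abelian subvariety $B \neq 0$.
As $H_j$ is open in its closure, $a + b \in H$ for general $b \in B$.
Then $f+a$ is special by Lemma \ref{lem:special}.
Consequently, if $a \in H_j \cap A(K)$ and $f + a$ is not special, then $a$ lies on no positive-dimensional coset contained in $\overline{H_j}$.
By Theorem \ref{thm:GGK}, there are at most $c_0^{1+\rho}$ such points $a$.
Altogether, at most $(2\sqrt{N}+1)^{4g\gamma} \, c_1 \, c_0^{1+\rho}$ near-maps over $K$ are not special.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonconstant}]
It suffices to show that all special subvarieties are points.
In case (1), the only choice for $B$ is $A$, and $\Lambda_A(x) = D - x$.
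The claim follows because $D$ has finite stabilizer.

In case (2), let $\mathcal{B}$ be the finite set which Proposition \ref{prop:finite} attaches to the degree of the members of $|L^q|$.
Fix $B \in \mathcal{B}$ and a smooth projective curve $C \subseteq B$ through $0$.
Suppose that $D \in |L^q|$ supports an orbifold divisor for which there is a positive-dimensional $B$-special subvariety $Y$.
Let $x \in Y$ be general and let $w \in \Lie A$ be a nonzero tangent vector to $Y$ at $x$.

Consider a point $z = x+b$ of $D \cap (x+C)$.
If $b \in \Lambda_B(x)$, then $Y + b \subseteq D$, so $w$ is tangent to $D$ at $z$.
Otherwise $b$ lies on a multiple component of $D_{x,B}$, so $x + C$ is tangent to $D$ at $z$.
Put $\ell = 2g$.
Since $D \cdot C \geq q \geq \ell^2$, either $D \cap (x+C)$ has at least $\ell$ points, or it has a point of multiplicity at least $\ell+1$.

In the first case, $D$ contains a subscheme of length $2\ell$ which is determined, up to finitely many choices, by $x$, the direction of $w$, and $\ell$ points of $C$.
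These subschemes depend on at most $g + (g-1) + \ell < 2\ell$ parameters.
In the second case, $D$ contains a subscheme of $x + C$ of length $\ell+1$ supported at one point.
These depend on at most $g+1 < \ell+1$ parameters.
As $L$ is very ample and $q \geq 2\ell-1$, every subscheme of length at most $2\ell$ imposes independent conditions on $|L^q|$.
So in both cases $D$ lies in a proper closed subset of $|L^q|$ which depends only on $B$ and $C$.
Since $\mathcal{B}$ is finite, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mordellic}]
(1) By Theorem \ref{thm:main}, the pair is $p$-Mordellic modulo $Z_p$.
Conversely, let $Y \nsubseteq Z$ be a $B$-special subvariety of dimension at least $p$.
By Lemma \ref{lem:special}, there is a smooth dense open subset $V \subseteq Y$ such that the map $y \mapsto y+b$ is a near-map on $V$ for general $b \in B$.
Moreover, $Y + b \nsubseteq Z$ for general $b$.
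Choose a finitely generated field $K$ over which all these data are defined and for which $B(K)$ is dense in $B$.
We obtain infinitely many near-maps over $K$, so the pair is not $p$-Mordellic modulo $Z$.

(2) Suppose that $p \leq \nu(D)$, and choose $B$ attaining the maximum in the definition of $\nu(D)$.
Every point of $U_B \setminus D$ lies on a component of a fiber of $\mu_B$ of dimension at least $p$, and the closure of this component is $B$-special.
So $Z_p = A$.

Now suppose that $p > \nu(D)$.
For each $B$, the points at which the fiber of $\mu_B$ has local dimension at least $p$ form a proper closed subset $T_B \subsetneq U_B$.
A $B$-special subvariety of dimension at least $p$ lies in $T_B \cup (A \setminus U_B)$.
By Proposition \ref{prop:finite}, finitely many of these proper closed subsets cover $Z_p$.

(3) The hypothesis implies that $D$ has finite stabilizer, so $D$ is ample.
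It also implies that $x \mapsto D_{x,B}$ is a morphism on all of $A$.
Suppose that this morphism is constant, with value $E$, on a complete curve $Y$.
Then $Y + b$ is disjoint from $D$ for every $b \in B \setminus E$, contradicting ampleness.
So $\mu_B$ has finite fibers.

(4) Suppose that $\nu(D) \geq g-1$.
Then, for some $B$, a fiber of $\mu_B$ has a component of dimension at least $g-1$ which is not contained in $D$.
As $D$ is ample, this component meets each coset of $B$ in a finite set, so it dominates $A/B$.
By Lemma \ref{lem:split}, the divisor $D$ is split, which is impossible for an irreducible ample divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Suppose that $D$ is split by $B$ and $B'$.
Let $V \subseteq B'$ be the complement of the $B$-invariant components of $D$.
If $b \in B$ lies on no $B'$-invariant component, then the map $v \mapsto v+b$ sends $V$ into $A \setminus D$.
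Choose $K$ such that all these data are defined over $K$ and $B(K)$ is dense in $B$.
Then the images of these near-maps are dense in $A$, even after finitely many of them are discarded.
So (2) implies (1).

Conversely, suppose that $D$ is not split, and let $K$ and $V$ be given.
We shrink $V$ and define the degree of a near-map by restricting it to the curve $V'$, as in the proof of Theorem \ref{thm:main}.
Since $D$ is ample, $\Lambda_B(x) \neq 0$ for all $x \in U_B$.
By Proposition \ref{prop:degree}, the image of a near-map of degree greater than $N$ is therefore contained in $A \setminus U_B$ for one of the finitely many $B \neq 0$ of degree at most $N$.

As in the proof of Theorem \ref{thm:main}, the remaining nonconstant near-maps over $K$ fall into finitely many classes $f + A(K)$.
Fix such a class, and consider the set of points $a \in A(K)$ for which $f + a$ is a near-map.
By Theorem \ref{thm:GGK}, each irreducible component of its closure is a coset $a + B$, and we may choose $a$ in the set itself.
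The components with $B = 0$ account for finitely many maps.
If $B \neq 0$, then $f + a$ is a nonconstant $B$-special map by Lemma \ref{lem:special}.
By Lemma \ref{lem:split}, the set $f(V) + a + B$ is then not dense in $A$.
Thus finitely many proper closed subsets contain the images of all but finitely many nonconstant near-maps over $K$.
\end{proof}

\begin{thebibliography}{NWY08}

\bibitem[Bar25]{Bar}
F.~Bartsch, \emph{On the finiteness of maps into simple abelian varieties satisfying certain tangency conditions}, arXiv preprint, February 2025.

\bibitem[BJ23]{BJ}
F.~Bartsch and A.~Javanpeykar, \emph{Kobayashi--Ochiai's finiteness theorem for orbifold pairs of general type}, arXiv:2306.09123.

\bibitem[Bog81]{Bog}
F.~Bogomolov, \emph{Points of finite order on an abelian variety}, Math. USSR Izv. \textbf{17} (1981), 55--72.

\bibitem[Bui98]{Bui}
A.~Buium, \emph{Intersection multiplicities on abelian varieties}, Math. Ann. \textbf{310} (1998), 653--659.

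\bibitem[DS84]{vdDS}
L.~van den Dries and K.~Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. \textbf{76} (1984), 77--91.

\bibitem[EJR]{EJR}
A.~Etesse, A.~Javanpeykar and E.~Rousseau, \emph{Algebraic intermediate hyperbolicities}, arXiv preprint.

\bibitem[Fal94]{Fal}
G.~Faltings, \emph{The general case of S.~Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem[FJ74]{FJ}
G.~Frey and M.~Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. (3) \textbf{28} (1974), 112--128.

\bibitem[Gao26]{Gao}
G.~Gao, \emph{GCD and ABC inequalities for abelian varieties over function fields}, arXiv:2610.20379.

\bibitem[GGK21]{GGK}
Z.~Gao, T.~Ge and L.~K\"uhne, \emph{The uniform Mordell--Lang conjecture}, arXiv:2105.15085.

\bibitem[Jav21]{Jav}
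A.~Javanpeykar, \emph{Finiteness of non-constant maps over number fields}, arXiv:2112.11408.

\bibitem[JR20]{JR}
A.~Javanpeykar and E.~Rousseau, \emph{Albanese maps and fundamental groups of varieties with many rational points over function fields}, arXiv:2010.02913.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[NW04]{NW}
J.~Noguchi and J.~Winkelmann, \emph{Bounds for curves in abelian varieties}, J. Reine Angew. Math. \textbf{572} (2004), 27--47.

\bibitem[NWY08]{NWY}
J.~Noguchi, J.~Winkelmann and K.~Yamanoi, \emph{The second main theorem for holomorphic curves into semi-abelian varieties II}, Forum Math. \textbf{20} (2008), 469--503.

\bibitem[UBS26]{Sing}
\emph{Uniform bounds for singularities of curves in abelian varieties}, arXiv:2612.13526.

\bibitem[Yam04]{Yam04}
K.~Yamanoi, \emph{Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties}, Forum Math. \textbf{16} (2004), 749--788.

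\bibitem[Yam15]{Yam15}
K.~Yamanoi, \emph{Holomorphic curves in algebraic varieties of maximal Albanese dimension}, Internat. J. Math. \textbf{26} (2015), 1541006.

\end{thebibliography}
\end{document}
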